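\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cG}{{\mathfrak g}}
\newcommand{\ct}{{\mathfrak t}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Q}{\Lambda_{\check{\cR}}}
\newcommand{\St}{{\mathscr S}t_{CS}}
\newcommand{\eps}{\epsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Chern-Simons state sums and the shadow invariant,\\ one loop at a time}
\author{Claude}
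\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of de Haro and Hahn: for a link in
$\Sigma\times S^1$ which projects to disjoint null-homologous Jordan curves, the
state sum of Chern-Simons theory in the torus gauge is a constant multiple of
Turaev's shadow invariant. As in the original theorem, the (simply-connected simple
compact) group, the level, the genus, the colors and the winding numbers are
arbitrary. The proof is an induction on the number of loops, based on Fourier
inversion on a finite abelian group. The quantum Racah formula, which was the main
input of the original proof, is obtained as a corollary.
\end{abstract}

\section{Introduction}
\label{sec1}

The link invariants which Witten \cite{Wi} extracted from the Chern-Simons path
integral have two well-known rigorous counterparts, the surgery invariants of
Reshetikhin and Turaev \cite{ReTu} and Turaev's shadow invariant \cite{Tu1,Tu2}.
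On a manifold $\Sigma\times S^1$ the path integral can be compared with the second
of these directly. The tool is the torus gauge of Blau and Thompson \cite{BlTh},
which was extended to general links by Hahn \cite{Ha1}.

For links $L$ whose components project to disjoint null-homologous Jordan curves,
de Haro and Hahn \cite{dHH} reduced the path integral, heuristically, to a finite
sum $\St(L)$ over weights. Their main result, Theorem 5.1 in \cite{dHH}, is the
rigorous statement that $\St(L)$ equals the shadow invariant $|X_L|$ up to an
explicit constant. (See \cite{Ha2} for a simplicial version of the path integral
computation and \cite{Ha3} for a survey.) Their proof first sets up a bijection
between the summation variables and a class of generalized area colorings. It then
decomposes these colorings under a product of affine Weyl groups, one for each
face, passes from group elements attached to faces to group elements attached to
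loops, and tracks the resulting signs. Finally it applies the quantum Racah
formula, which is taken from the representation theory of quantum groups at roots
of unity \cite{AnPa,Sa} together with the Verlinde formula.

In the present paper we prove the same theorem without any of these steps. The
idea is to allow more general weights on the faces. An innermost loop can then be
deleted from both state sums, and in both sums the effect is to multiply the weight
of the neighboring face by the same function. The only property of the weights
that has to survive the deletion is that the weight of a face $Y$ transforms under
the Weyl group by $\sgn^{\chi(Y)}$. We use nothing beyond classical facts about
root systems, Weyl's character formula and finite Fourier inversion. In particular
we need no modular relations for the $S$-matrix.

Some of the ingredients are old. Lemma \ref{lemma1} below is an operator form of
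the Kac-Walton formula, cf. \cite{Kac,Wal,FvD}, and it is known that this formula
has elementary proofs. The view of the $S$-matrix as a finite Fourier transform on
alternating functions, which we use in our proof of the lemma, is developed by
Ginory \cite{Gi}; for the related link with walks in an alcove see \cite{De}.
Summing from the innermost face outwards is the usual way to evaluate a state sum
on a tree, and the examples in Sec.~3.2 of \cite{dHH} treat $|X_L|$ in this way.
The evaluation of the determinant and of the phases in our last step is the same
elementary calculation as in \cite{dHH}. What we add is Lemma \ref{lemma2}, which
runs the induction on both sums at once. Even if one takes an elementary proof of
the Racah formula for granted, this lemma replaces the bijection, the sum over
affine Weyl groups and the sign count. To our knowledge it has not appeared before.

The paper is organized as follows. Sec.~\ref{sec2} fixes the Lie theoretic
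notation. Secs.~\ref{sec3} and \ref{sec4} define the two state sums.
Sec.~\ref{sec5} contains the theorem and its complete proof. In Sec.~\ref{sec6} we
deduce the quantum Racah formula, and Sec.~\ref{sec7} is a brief outlook.

\section{Algebraic preliminaries}
\label{sec2}

\subsection{Facts from classical Lie theory}
\label{subsec2.1}

Fix a simply-connected simple compact Lie group $G$ with Lie algebra $\cG$, and let
$\ct$ be the Lie algebra of a maximal torus, $r:=\dim\ct$. We identify $\ct$ with
$\ct^*$ using the invariant scalar product $(\cdot,\cdot)$ for which long real
roots have squared length $2$. The following facts are standard, cf. Chaps. V and
VI in \cite{BtD} and Chap. 4 in \cite{Hu}.

\begin{itemize}
\item Let $\cR_+$ be the set of positive real roots, $p:=|\cR_+|$, $\rho$ their
half-sum, $\theta$ the highest root and $c_\cG:=1+(\theta,\rho)$. The weight
lattice $\Lambda$ is dual to the coroot lattice $\Q$ and contains $\rho$. We have
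$\Q\subset\Lambda$ and $(q,q)\in2\bZ$ for $q\in\Q$.

\item Let $\cW$ be the Weyl group and $w_0$ its longest element, so
$\sgn(w_0)=(-1)^p$. The isometric involution $\lambda\mapsto\lambda^*:=-w_0\lambda$
permutes $\cR_+$ and fixes $\rho$ and $\theta$.

\item Let $\ct_{reg}:=\{b\in\ct\mid(\beta,b)\notin\bZ\ \forall\beta\in\cR_+\}$ and
$P:=\{b\in\ct\mid0<(\beta,b)<1\ \forall\beta\in\cR_+\}$. Every point of
$\ct_{reg}$ can be written uniquely as $wb+q$ with $w\in\cW$, $b\in P$, $q\in\Q$.

\item For $\gamma$ in the set $\Lambda_+$ of dominant weights, $m_\gamma(\alpha)$
denotes the multiplicity of the weight $\alpha$ in the irreducible representation
with highest weight $\gamma$. The function $m_\gamma$ is $\cW$-invariant and has
finite support.
\end{itemize}

\subsection{Data depending on the level}
\label{subsec2.2}

Fix $k\in\bN$ and set $\kappa:=k+c_\cG$.

\begin{itemize}
\item Let $\Lambda_+^k:=\{\lambda\in\Lambda_+\mid(\lambda,\theta)\le k\}$. A weight
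$x$ is strictly dominant iff $x-\rho\in\Lambda_+$, and the integer $(x,\theta)$ is
less than $\kappa$ iff $(x-\rho,\theta)\le k$. Hence
\[
\cA:=\Lambda\cap\kappa P=\Lambda_+^k+\rho .
\]
We call $x\in\Lambda$ \emph{regular} if $x/\kappa\in\ct_{reg}$.

\item For $x,y\in\Lambda$ put
\[
e(x,y):=e^{2\pi i(x,y)/\kappa},\qquad
E(x,y):=\sum_{w\in\cW}\sgn(w)\,e(x,wy).
\]
Note that $E(\pm x,y)=E(\pm y,x)$. Since $\Lambda$ and $\Q$ are dual, $e$ is a
nondegenerate pairing on the finite abelian group $\Gamma:=\Lambda/\kappa\Q$,
whose order is $\kappa^r|\Lambda/\Q|$.

\item We set
\[
\delta(x):=\prod_{\beta\in\cR_+}2\sin\tfrac{\pi(\beta,x)}{\kappa},\qquad
\hat m_\gamma(y):=\sum_{\alpha\in\Lambda}m_\gamma(\alpha)\,e(\alpha,y).
\]
So $\delta(x)\ne0$ iff $x$ is regular. Weyl's denominator and character formulas
read
\begin{equation}\label{eq_Weyl}
E(\rho,y)=i^p\delta(y),\qquad E(\gamma+\rho,y)=\hat m_\gamma(y)\,E(\rho,y).
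\end{equation}

\item For $\lambda,\mu,\nu\in\Lambda_+^k$ we define, exactly as in \cite{dHH},
\begin{gather*}
S_{\lambda\mu}:=i^p|\Gamma|^{-1/2}E(\lambda+\rho,\mu+\rho),\qquad
\dim\lambda:=\frac{S_{\lambda0}}{S_{00}}=\frac{\delta(\lambda+\rho)}{\delta(\rho)},\\
N_{\lambda\mu\nu}:=\sum_{\sigma\in\Lambda_+^k}
\frac{S_{\lambda\sigma}S_{\mu\sigma}S_{\nu\sigma}}{S_{0\sigma}},\qquad
N^\lambda_{\mu\nu}:=N_{\lambda^*\mu\nu},\qquad
v_\lambda:=e^{\pi i(\lambda,\lambda+2\rho)/\kappa}\,e^{-\pi ic/12},
\end{gather*}
where $c:=k\dim(\cG)/\kappa$.
\end{itemize}

\section{The shadow invariant for links without double points}
\label{sec3}

Let $\Sigma$ be a closed connected oriented surface of genus $g$ and let
$L=(l_1,\dots,l_n)$ be a link in $\Sigma\times S^1$ with colors
$\gamma_1,\dots,\gamma_n\in\Lambda_+^k$. We write $l^j_\Sigma$ and $l^j_{S^1}$ for
the two projections of $l_j$, and $d_j\in\bZ$ for the winding number of
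$l^j_{S^1}$. We make the two assumptions of \cite{dHH}.

\begin{assumption}\label{ass1}
The curves $l^1_\Sigma,\dots,l^n_\Sigma$ are pairwise disjoint Jordan curves.
\end{assumption}

\begin{assumption}\label{ass2}
All these curves are null-homologous.
\end{assumption}

Thus $l^j_\Sigma$ divides $\Sigma$ into an open left side $R_j^+$ and an open right
side $R_j^-$. The components $Y$ of the complement of all the curves are called
\emph{faces}, and $Y_j^\pm\subset R_j^\pm$ are the two faces adjacent to
$l^j_\Sigma$. The gleam of a face is
\begin{equation}\label{eq_gleam}
\gl(Y):=\sum_{j:\,Y_j^+=Y}d_j-\sum_{j:\,Y_j^-=Y}d_j .
\end{equation}
Let $\col(X_L)$ be the set of maps from the set of faces to $\Lambda_+^k$. For the
links considered here the shadow invariant, normalized as in Sec.~3.1 of
\cite{dHH}, is
\begin{equation}\label{eq_shadow}
|X_L|=\sum_{\vf\in\col(X_L)}\ \prod_{j=1}^nN_{\gamma_j\vf(Y_j^+)}^{\vf(Y_j^-)}\
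\prod_Y(\dim\vf(Y))^{\chi(Y)}\,v_{\vf(Y)}^{\gl(Y)} .
\end{equation}

\section{The Chern-Simons state sum}
\label{sec4}

We recall the definition from Sec.~4.4 of \cite{dHH}. It involves the following
auxiliary data.

\begin{itemize}
\item A point $\sigma_0\in\Sigma$ lying in one of the faces.

\item A point $t_0\in S^1$. The points of $l_j$ at height $t_0$ project to points
$\sigma^j_m\in\Sigma$. The sign $\eps^j_m\in\{1,-1,0\}$ records whether $l^j_{S^1}$
passes $t_0$ upwards, passes it downwards, or only touches it. Hence
$\sum_m\eps^j_m=d_j$.

\item A horizontal framing. It gives a flow $\bar\phi_s$ on $\Sigma$ transverse to
the curves. We fix $s>0$ so small that, for all $j$ and $m$, one of the points
$\bar\phi_s^{\pm1}(\sigma^j_m)$ lies in $Y_j^+$ and the other in $Y_j^-$.
\end{itemize}

Given $\alpha_0,\dots,\alpha_n\in\Lambda$, let $B:\Sigma\to\ct$ be the step function
\begin{equation}\label{eq_B}
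B:=\frac1\kappa\Bigl(\alpha_0+\sum_{j=1}^n\alpha_j
\bigl(1_{R_j^+}-1_{R_j^+}(\sigma_0)\bigr)\Bigr),
\end{equation}
and let $x_Y\in\Lambda$ be the value of $\kappa B$ on the face $Y$. (On $l^j_\Sigma$
the function $B$ has the same value as on $Y_j^-$.) The state sum is the finite sum
\begin{multline}\label{eq_St}
\St(L):=\sum_{\alpha_0,\dots,\alpha_n\in\Lambda}1_P(B(\sigma_0))\,
1_{(\ct_{reg})^\Sigma}(B)\,{\det}_{reg}(B)\prod_{j=1}^nm_{\gamma_j}(\alpha_j)\\
\times\prod_{j=1}^n\exp\Bigl(2\pi i\Bigl(\alpha_j,\sum_m\tfrac{\eps^j_m}{2}
\bigl[B(\bar\phi_s(\sigma^j_m))+B(\bar\phi_s^{-1}(\sigma^j_m))\bigr]\Bigr)\Bigr),
\end{multline}
where terms with $B\notin(\ct_{reg})^\Sigma$ are zero, and otherwise
\begin{equation}\label{eq_det}
{\det}_{reg}(B):=\prod_Y\det\bigl(1-\exp(\ad(x_Y/\kappa))_{|\ct^\perp}\bigr)^{\chi(Y)/2}
=\prod_Y\delta(x_Y)^{\chi(Y)} .
\end{equation}

\begin{remark}\label{rem1}
The operator $\exp(\ad(x/\kappa))$ has eigenvalues $e(\pm\beta,x)$,
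$\beta\in\cR_+$, on the complexification of $\ct^\perp$, so the determinant in
Eq.~\eqref{eq_det} is $\delta(x_Y)^2$. Its square root is understood to be
$\delta(x_Y)$, with its sign. This is the branch used in the computations in Sec.~5
of \cite{dHH}, and it is specified explicitly in \cite{Ha2}. It is also the only
one of the two candidates $\delta$, $|\delta|$ for which the theorem holds. Indeed,
take $G=SU(2)$, $k=2$ and a single loop in $S^2\times S^1$ with the adjoint color
and $d_1=0$. Then $\delta(x)=2\sin(\pi x/4)$ for $x\in\bZ\cong\Lambda$, and
\[
\St(L)=\sum_{x=1}^3\delta(x)\bigl(\delta(x-2)+\delta(x)+\delta(x+2)\bigr)=8
=\delta(1)^2|X_L|,
\]
whereas $|\delta|$ would give $16$.
\end{remark}

\section{Equality of the two state sums}
\label{sec5}

\begin{theorem}[de Haro and Hahn]\label{theorem}
For every colored link $L$ satisfying Assumptions \ref{ass1} and \ref{ass2},
\[
\St(L)=K^{2-2g}\,|X_L|,\qquad\text{where}\quad
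K:=\delta(\rho)=\prod_{\beta\in\cR_+}2\sin\tfrac{\pi(\beta,\rho)}{\kappa}.
\]
\end{theorem}

We need one definition and two lemmas. We say that $f:\Lambda\to\bC$ has
\emph{type} $t\in\bZ$ if
\[
f(wx+\kappa q)=\sgn(w)^t f(x)\qquad\text{for all }x\in\Lambda,\ w\in\cW,\ q\in\Q .
\]
Only the parity of $t$ matters, and types add when functions are multiplied.
Functions of odd type are called \emph{alternating}. For example, $E$ is
alternating in each variable, hence $\delta$ is alternating by
Eq.~\eqref{eq_Weyl}, while $\hat m_\gamma$ has type $0$.

An alternating function $f$ vanishes at every non-regular weight, because the class
of such a weight in $\Gamma$ is fixed by a reflection. Every regular class is
represented by $wy$ for a unique pair $(w,y)\in\cW\times\cA$. Therefore
\begin{equation}\label{eq_fold}
\sum_{y\in\Gamma}e(x,y)f(y)=\sum_{y\in\cA}E(x,y)f(y)\qquad\text{for all }x\in\Lambda.
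\end{equation}

\begin{lemma}\label{lemma1}
Let $f$ be alternating and $\gamma\in\Lambda_+^k$. Then the two functions
$M_\gamma^\pm f(x):=\sum_{\alpha\in\Lambda}m_\gamma(\alpha)f(x\pm\alpha)$ are
alternating, and for $\lambda\in\Lambda_+^k$
\[
M^+_\gamma f(\lambda+\rho)=\sum_{\mu\in\Lambda_+^k}N^\mu_{\gamma\lambda}f(\mu+\rho),
\qquad
M^-_\gamma f(\lambda+\rho)=\sum_{\mu\in\Lambda_+^k}N^\lambda_{\gamma\mu}f(\mu+\rho).
\]
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq_fold}, the Fourier transform
\[
F(y):=\sum_{z\in\Gamma}e(\mp y,z)f(z)=\sum_{z\in\cA}E(\mp z,y)f(z)
\]
is alternating, and so is $\hat m_\gamma F$. We insert the inversion formula
$f(x)=|\Gamma|^{-1}\sum_{y\in\Gamma}e(\pm x,y)F(y)$ into the definition of
$M^\pm_\gamma f$ and use Eq.~\eqref{eq_fold} again:
\begin{align*}
M^\pm_\gamma f(x)&=\frac1{|\Gamma|}\sum_{y\in\Gamma}e(\pm x,y)\,\hat m_\gamma(y)F(y)\\
&=\sum_{z\in\cA}\Bigl[\frac1{|\Gamma|}\sum_{y\in\cA}
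\hat m_\gamma(y)\,E(\pm x,y)\,E(\mp z,y)\Bigr]f(z).
\end{align*}
This is alternating in $x$. Now let $x=\lambda+\rho$, $z=\mu+\rho$ and
$y=\sigma+\rho$. Then $\hat m_\gamma(y)=S_{\gamma\sigma}/S_{0\sigma}$ by
Eq.~\eqref{eq_Weyl}, and
$|\Gamma|^{-1}E(x,y)E(-z,y)=S_{\lambda\sigma}S_{\mu^*\sigma}$ because
$\mu^*+\rho=-w_0z$ and $i^{2p}\sgn(w_0)=1$. So for the upper signs the bracket is
the sum which defines $N^\mu_{\gamma\lambda}$. The lower signs interchange $x$ and
$z$ in the bracket and give $N^\lambda_{\gamma\mu}$.
\end{proof}

\begin{lemma}\label{lemma2}
For each face $Y$ let $u_Y$ be any function of type $\chi(Y)$. Then
\begin{multline}\label{eq_main}
\sum_{\alpha_0\in\cA}\ \sum_{\alpha_1,\dots,\alpha_n\in\Lambda}\
\prod_{j=1}^nm_{\gamma_j}(\alpha_j)\prod_Yu_Y(x_Y)\\
=\sum_{\vf\in\col(X_L)}\ \prod_{j=1}^nN_{\gamma_j\vf(Y_j^-)}^{\vf(Y_j^+)}
\prod_Yu_Y(\vf(Y)+\rho).
\end{multline}
\end{lemma}

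\begin{proof}
We use induction on $n$. For $n=0$ both sides equal $\sum_{x\in\cA}u_\Sigma(x)$.

Let $n\ge1$ and let $D_j$ be the side of $l^j_\Sigma$ not containing $\sigma_0$.
Number the loops so that $D:=D_n$ is minimal under inclusion. If a curve
$l^j_\Sigma$ lay in $D$, it would miss the connected set
$\Sigma\setminus D\ni\sigma_0$, which would force $D_j\subsetneq D$. So $D$ is a
face. It has a single boundary circle, hence $\chi(D)$ is odd and $u_D$ is
alternating. Write $D=Y_n^\pm$, let $Y':=Y_n^\mp$ be its neighbor, and put
$h:=M^\pm_{\gamma_n}u_D$.

On every face the coefficient of $\alpha_n$ in $\kappa B$ is $\pm1_D$. Thus on the
left of Eq.~\eqref{eq_main} the variable $\alpha_n$ occurs only in
$m_{\gamma_n}(\alpha_n)\,u_D(x_{Y'}\pm\alpha_n)$, and summing over it gives
$h(x_{Y'})$. On the right the variable $\vf(D)$ occurs only in $u_D$ and in the
$n$-th fusion coefficient, and by Lemma \ref{lemma1} summing over it gives
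$h(\vf(Y')+\rho)$.

What remains is Eq.~\eqref{eq_main} for the link $(l_1,\dots,l_{n-1})$, in which
$D$ and $Y'$ have merged into one face with weight $u_{Y'}h$. Since $h$ is
alternating, this weight has type $\chi(Y')+\chi(D)$, which is the Euler
characteristic of the merged face. So the induction hypothesis applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theorem}:}
Put $v(x):=e^{\pi i((x,x)-(\rho,\rho))/\kappa}e^{-\pi ic/12}$, so that
$v(\lambda+\rho)=v_\lambda$. This function has type $0$, since for $q\in\Q$ the
difference $(x+\kappa q,x+\kappa q)-(x,x)=2\kappa(x,q)+\kappa^2(q,q)$ lies in
$2\kappa\bZ$. Hence
\[
u_Y(x):=\begin{cases}\delta(x)^{\chi(Y)}\,v(x)^{\gl(Y)}&\text{if $x$ is regular,}\\
0&\text{otherwise}\end{cases}
\]
has type $\chi(Y)$.

In Eq.~\eqref{eq_St} the factor $1_P(B(\sigma_0))$ restricts $\alpha_0$ to $\cA$.
Writing $x_j^\pm:=x_{Y_j^\pm}$ we have $\alpha_j=x_j^+-x_j^-$ by Eq.~\eqref{eq_B},
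so the second line of Eq.~\eqref{eq_St} is
\[
\prod_{j=1}^n\exp\Bigl(\frac{\pi i\,d_j}{\kappa}\,(x_j^+-x_j^-,\,x_j^++x_j^-)\Bigr)
=\prod_{j=1}^n\Bigl(\frac{v(x_j^+)}{v(x_j^-)}\Bigr)^{d_j}
=\prod_Yv(x_Y)^{\gl(Y)}
\]
by Eq.~\eqref{eq_gleam}. In view of Eq.~\eqref{eq_det}, $\St(L)$ is therefore the
left-hand side of Eq.~\eqref{eq_main}. Lemma \ref{lemma2} and the relations
$\delta(\lambda+\rho)=K\dim\lambda$ and $\sum_Y\chi(Y)=2-2g$ give
\begin{equation}\label{eq_last}
\St(L)=K^{2-2g}\sum_{\vf\in\col(X_L)}\ \prod_{j=1}^n
N_{\gamma_j\vf(Y_j^-)}^{\vf(Y_j^+)}\ \prod_Y(\dim\vf(Y))^{\chi(Y)}\,v_{\vf(Y)}^{\gl(Y)} .
\end{equation}
Finally, replace every color $\vf(Y)$ by $\vf(Y)^*$. This changes neither $\dim$
nor $v$, and
$N^{\mu^*}_{\gamma\lambda^*}=N_{\mu\gamma\lambda^*}=N^\lambda_{\gamma\mu}$. So the
sum in Eq.~\eqref{eq_last} becomes the sum in Eq.~\eqref{eq_shadow}. \qed

\medskip

In particular $\St(L)/\St(\emptyset)=|X_L|/|X_\emptyset|$. The left-hand side is
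the value which \cite{dHH} assigns to the Wilson loop observable of $L$.

\section{The quantum Racah formula as a corollary}
\label{sec6}

Let $\cW^\kappa$ be the group of maps $\tau(x)=wx+\kappa q$ with $w\in\cW$ and
$q\in\Q$, and set $\sgn(\tau):=\sgn(w)$.

\begin{corollary}
For all $\gamma,\lambda,\mu\in\Lambda_+^k$,
\[
N^\lambda_{\gamma\mu}=\sum_{\tau\in\cW^\kappa}\sgn(\tau)\,
m_\gamma\bigl(\lambda+\rho-\tau(\mu+\rho)\bigr).
\]
\end{corollary}

\begin{proof}
The function $f:=\sum_\tau\sgn(\tau)1_{\{\tau(\mu+\rho)\}}$ is alternating, and its
restriction to $\cA$ is the indicator function of $\mu+\rho$. Apply the formula for
$M^-_\gamma f$ in Lemma \ref{lemma1}.
\end{proof}

\begin{remark}
In Sec.~2.2 of \cite{dHH} this sum is equated with $N^\mu_{\gamma\lambda}$ instead
of $N^\lambda_{\gamma\mu}$. The two agree if $\gamma=\gamma^*$, but not in general.
The transposition does not affect Theorem \ref{theorem}, as the last step of our
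proof shows.
\end{remark}

\section{Outlook}
\label{sec7}

The freedom in the choice of the weights $u_Y$ also covers the links with
additional vertical loops studied in Sec.~6 of \cite{dHH}. A vertical loop of color
$\gamma$ and winding number $1$ over a point of the face $Y$ multiplies $u_Y$ by
$\hat m_\gamma$. This has type $0$, so Lemma \ref{lemma2} applies as it stands and
inserts the factor $S_{\gamma\vf(Y)}/S_{0\vf(Y)}$ into Eq.~\eqref{eq_last}.

Like the theorem of de Haro and Hahn, our argument compares two finite sums. It
says nothing about the heuristic passage from the path integral to
Eq.~\eqref{eq_St}, or about links with double points. For such links the shadow
invariant contains quantum $6j$-symbols, and it would be interesting to know
whether these have a description in terms of alternating functions which is as
simple as Lemma \ref{lemma1}.

\begin{thebibliography}{99}

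\bibitem{AnPa} H.~H. Andersen and J.~Paradowski.
Fusion categories arising from semisimple Lie algebras.
{\em Commun. Math. Phys.}, 169:563--588, 1995.

\bibitem{BlTh} M.~Blau and G.~Thompson.
Derivation of the Verlinde formula from Chern-Simons theory and the $G/G$ model.
{\em Nucl. Phys. B}, 408:345--390, 1993.

\bibitem{BtD} Th. Br\"ocker and T.~tom Dieck.
{\em Representations of Compact Lie Groups}. Springer, 1985.

\bibitem{De} M.~Defosseux.
Fusion coefficients and random walks in alcoves. [arXiv:1307.3830]

\bibitem{dHH} S.~de Haro and A.~Hahn.
Chern-Simons theory and the quantum Racah formula.
{\em Rev. Math. Phys.}, 25(3):1350004, 2013. [arXiv:math-ph/0611084]

\bibitem{FvD} J.~Fuchs and P.~van Driel.
WZW fusion rules, quantum groups, and the modular matrix $S$.
{\em Nucl. Phys. B}, 346:632--648, 1990.

\bibitem{Gi} A.~Ginory.
Fusion rings and modular invariance for affine Lie algebras: a double affine Weyl
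group formulation. [arXiv:1910.08866]

\bibitem{Ha1} A.~Hahn.
An analytic approach to Turaev's shadow invariant.
{\em J. Knot Th. Ram.}, 17(11):1327--1385, 2008. [arXiv:math-ph/0507040]

\bibitem{Ha2} A.~Hahn.
From simplicial Chern-Simons theory to the shadow invariant II. [arXiv:1206.0441]

\bibitem{Ha3} A.~Hahn.
The non-Abelian Chern-Simons path integral on $M=\Sigma\times S^1$ in the torus
gauge: a review. [arXiv:1805.00248]

\bibitem{Hu} J.~E. Humphreys.
{\em Reflection Groups and Coxeter Groups}. Cambridge University Press, 1990.

\bibitem{Kac} V.~G. Kac.
{\em Infinite Dimensional Lie Algebras}, 3rd edition. Cambridge University Press, 1990.

\bibitem{ReTu} N.~Y. Reshetikhin and V.~G. Turaev.
Invariants of 3-manifolds via link polynomials and quantum groups.
{\em Invent. Math.}, 103:547--597, 1991.

\bibitem{Sa} S.~Sawin.
Quantum groups at roots of unity and modularity.
{\em J. Knot Th. Ram.}, 15(10):1245--1277, 2006.

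\bibitem{Tu1} V.~G. Turaev.
Shadow links and face models of statistical mechanics.
{\em J. Differential Geom.}, 36:35--74, 1992.

\bibitem{Tu2} V.~G. Turaev.
{\em Quantum Invariants of Knots and 3-Manifolds}. De Gruyter, 1994.

\bibitem{Wal} M.~Walton.
Fusion rules in Wess-Zumino-Witten models.
{\em Nucl. Phys. B}, 340:777--790, 1990.

\bibitem{Wi} E.~Witten.
Quantum field theory and the Jones polynomial.
{\em Commun. Math. Phys.}, 121:351--399, 1989.

\end{thebibliography}
\end{document}
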